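# A short proof of the super-resolution radar theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heckel, Morgenshtern and Soltanolkotabi proved that atomic norm minimization recovers $S$ continuous time-frequency shifts, separated by $2.38/N$, from $L=2N+1$ samples of the response to a Gaussian probe, provided $S\le cL/\log^3(L^6/\delta)$. We give a short self-contained proof. It keeps the separation constant, allows complex amplitudes, and needs only $S\le cL/\log(L/\delta)$.

## 1. The theorem

Let $N\ge3$, $L=2N+1$, $\mathbb T=\mathbb R/\mathbb Z$ and $e(t)=e^{2\pi\mathrm it}$. Vectors in $\mathbb C^L$ are indexed by $-N,\dots,N$ and extended periodically. Put $D(t)=L^{-1}\sum_{|k|\le N}e(kt)$. For a shift $r=(\tau,\nu)\in\mathbb T^2$ and a probe $x\in\mathbb R^L$, define the atom $a(r)\in\mathbb C^{L^2}$ and the Gabor matrix $G\in\mathbb C^{L\times L^2}$ by
$$a(r)_{(k,\ell)}=D(\ell/L-\tau)\,D(k/L-\nu),\qquad G_{m,(k,\ell)}=x_{m-\ell}\,e(km/L).$$
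The atomic norm is $\|z\|_{\mathcal A}=\inf\{\sum_k|\beta_k| : z=\sum_k\beta_k a(s_k)\}$, where $\beta_k\in\mathbb C$ and $s_k\in\mathbb T^2$.

**Theorem 1.** *There is an absolute constant $c>0$ with the following property. Let $r_1,\dots,r_S\in\mathbb T^2$ have pairwise wrap-around $\ell^\infty$ distances at least $2.38/N$. Let $x$ have independent $\mathcal N(0,1/L)$ entries. Let $b_1,\dots,b_S$ be nonzero complex amplitudes whose signs $u_j=b_j/|b_j|$ have mean zero, with $u_1,\dots,u_S,x$ independent. If $0<\delta<1$ and*
$$S\le\frac{cL}{\log(L/\delta)},$$
*then, with probability at least $1-\delta$, the vector $z=\sum_jb_ja(r_j)$ is the unique minimizer of $\|\tilde z\|_{\mathcal A}$ subject to $G\tilde z=Gz$.*

This contains the main theorem of [1], which assumes $L\ge1024$, uniform signs in $\{-1,1\}$, and $S\le cL/\log^3(L^6/\delta)$.

### Previous work

The proof in [1] perturbs the two-dimensional dual certificate of Candès and Fernandez-Granda [2], following Tang, Bhaskar, Shah and Recht [3]. It imports the numerical estimates of [2, Appendix C]. It then estimates the quadratic forms of a random kernel entry by entry and proves a matrix Hanson–Wright inequality. Finally it compares two inverse matrices, approximates the certificate and five of its derivatives on a net, and analyses the Hessian of its modulus.

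The matrix concentration step was repaired in the December 2020 version of [1] (see also [4]). Its variance estimate is written out there for on-grid delays with no Doppler shift. The later accounts [5, 6] state the same $\log^3$ bound, and I know of no shorter proof.

Two related results are relevant. For shifts on the grid of spacing $1/L$, Pfander and Rauhut [7] obtained a single logarithm, with a random unimodular probe and arbitrary signs, by a combinatorial moment calculation. For the deterministic problem in which $z$ itself is observed, [8] lowers the separation to $1.68/N$ for large $N$ using computer-evaluated bounds.

### What is new

Besides the single logarithm, the contribution is a proof with three simplifications.

1. **A direct deterministic certificate** (Section 2). We multiply one explicit kernel by affine functions. A single tail bound, evaluated at three radii, replaces the estimates of [2].
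2. **Concentration without kernel calculations** (Section 3). We use a class of matrix families that is closed under the operation arising in the variance. The largest moment over this class then satisfies $M^2\le1+9M$.
3. **One error term** (Section 4). The difference between the random and deterministic certificates is controlled by one centred random vector. It vanishes to second order at each $r_j$, so only its supremum has to be estimated.

Several ideas are borrowed. The use of a certificate interpolating values and gradients comes from [2], and the use of random signs and a grid follows [1, 3]. Affine multipliers are those of classical Hermite–Fejér interpolation. Closing a Khintchine estimate with a quadratic inequality is Rudelson's device [9]. The decoupling and large sieve arguments below are classical.

### Notation and tools

The letter $C$ denotes absolute constants, independent of $c$. We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the operator norm. For a random scalar, vector or matrix, $\|X\|_p=(\mathbb E\|X\|^p)^{1/p}$. We quote three standard inequalities, in which $p\ge2$ is an even integer.

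**Bernstein** [10, Ch. 11]. If $f$ is entire of exponential type at most $\sigma$ and bounded on $\mathbb R$, then $\sup_{\mathbb R}|f'|\le\sigma\sup_{\mathbb R}|f|$.

**Khintchine** [11, §2.6]. If the $u_j$ are independent and centred with $|u_j|\le1$, then $\|\sum_j\zeta_ju_j\|_p\le C\sqrt p\,|\zeta|$ for every fixed $\zeta$.

**Gaussian matrix series** [12, Thm. 1.5]. Let $X=\sum_kg_kX_k$, with fixed $X_k\in\mathbb C^{n\times n}$ and independent standard real Gaussians $g_k$. Put $\sigma^2=\max(\|\mathbb EXX^*\|,\|\mathbb EX^*X\|)$. Then $\mathbb P(\|X\|\ge t)\le2n\,e^{-t^2/(2\sigma^2)}$. Integrating gives $\mathbb E\|X\|^p\le2n(p\sigma^2)^{p/2}$, so
$$\|X\|_p\le3\sqrt p\,\sigma\qquad\text{if }p\ge\log(2n).\tag{1}$$

## 2. An interpolation basis

Let $\mathcal P$ be the space of trigonometric polynomials on $\mathbb T^2$ of degree at most $N$ in each variable. Put $n=3S$. For a function $f$ on $\mathbb T^2$, let $Jf\in\mathbb C^n$ list first the values $f(r_j)$, and then the scaled derivatives $\partial_\tau f(r_j)/(4N)$ and $\partial_\nu f(r_j)/(4N)$. Let $d(r)$ be the Euclidean distance in $\mathbb T^2$ from $r$ to $\{r_1,\dots,r_S\}$, and put
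$$w(r)=\min\{1,\,4N\,d(r)\}^2 .$$

**Proposition 2.** *There are $\phi_1,\dots,\phi_n\in\mathcal P$ such that $J\phi_i$ is the $i$-th unit vector and*

*(a) $\sum_{i\le n}|\phi_i(r)|\le C$ for all $r$, and $\int_{\mathbb T^2}|\phi_i|\le CL^{-2}$ for all $i$;*

*(b) $\big|\sum_{j\le S}u_j\phi_j(r)\big|\le1-w(r)/100$ for all $r$, whenever all $|u_j|\le1$.*

**Proof.** We work in the variable $t=4Nr\in\mathbb R^2$. The lifts $4N(r_j+m)$, with $j\le S$ and $m\in\mathbb Z^2$, form a set $\Lambda$ whose points are at least $9.5$ apart in $\ell^\infty$.

*Step 1: the kernel.* Let
$$\kappa(s)=\frac34\int_{-\pi/2}^{\pi/2}\cos^3\theta\;e^{\mathrm is\theta}\,d\theta=\frac{9\cos(\pi s/2)}{(s^2-1)(s^2-9)}=\prod_{m=5,7,9,\dots}\Big(1-\frac{s^2}{m^2}\Big).$$
Both $\kappa(s)$ and $s\kappa(s)$ are integrable and have angular frequencies in $[-\pi/2,\pi/2]$. Since $\sum_{m=5,7,\dots}m^{-2}=\pi^2/8-10/9>0.12$, the product gives
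$$0\le\kappa(s)\le e^{-0.12s^2}\qquad(|s|\le5).\tag{2}$$
Define an even envelope, nonincreasing in $|s|$, by
$$E(s)=1.01\quad(|s|<4.75),\qquad E(s)=\frac{9(1+|s|/50)}{(s^2-1)(s^2-9)}\quad(|s|\ge4.75).$$
We claim that
$$|\kappa^{(m)}(s)|+\tfrac1{50}|(s\kappa)^{(m)}(s)|\le2.1^m\,E(s)\qquad(m=0,1,2).\tag{3}$$
By (2) and the closed form, both functions $(1\pm s/50)\kappa(s)$ are bounded by $1.01$ on $\mathbb R$. Bernstein's inequality for these two functions gives (3) when $|s|<4.75$.

For $s\ge4.75$, each of $\kappa$ and $s\kappa$ is the real part of $\rho(s)e^{\mathrm i\pi s/2}$, with $\rho$ a positive rational function. Here $h=-\rho'/\rho$ equals $\sum_{k=\pm1,\pm3}(s-k)^{-1}$, or this sum minus $1/s$. Hence $|h|\le1.2$ and $|h'|\le0.5$. Differentiating once or twice multiplies $\rho e^{\mathrm i\pi s/2}$ by $\mathrm i\pi/2-h$ or by $(\mathrm i\pi/2-h)^2-h'$. As $\pi^2/4+1.2^2+0.5<2.1^2$, this proves (3). Negative $s$ follow by symmetry.

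Put $K(t)=\kappa(t_1)\kappa(t_2)$ and $\mathcal E(t)=E(t_1)E(t_2)$. For $\alpha=(\alpha^0,\alpha^1,\alpha^2)\in\mathbb C^3$ put
$$K_\alpha(t)=(\alpha^0+\alpha^1t_1+\alpha^2t_2)K(t),\qquad|\alpha|_*=\max(|\alpha^0|,50|\alpha^1|,50|\alpha^2|).$$
The value and gradient of $K_\alpha$ at $0$ form the vector $\alpha$. By (3), for every multi-index $\gamma$ of order $m\le2$,
$$|\partial^\gamma K_\alpha(t)|\le2.1^{m}\,|\alpha|_*\,\mathcal E(t).\tag{4}$$

*Step 2: the tail bound.* Fix $t\in\mathbb R^2$ and $4.75\le\Delta\le9.5$. The function $s^3E(s)$ decreases for $s\ge4.75$, so
$$\sum_{m\ge0}E(\Delta+9.5m)\le E(\Delta)\sum_{m\ge1}m^{-3}\le1.21\,E(\Delta).$$
The region $\{v:|v|_\infty\ge\Delta\}$ is covered by four half-planes such as $\{v_1\ge\Delta\}$. Tile each half-plane by half-open squares of side $9.5$, with one row of squares centred on the coordinate axis. Each square contains at most one point of $t-\Lambda$. Therefore
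$$\sum_{\lambda\in\Lambda:\ |t-\lambda|_\infty\ge\Delta}\mathcal E(t-\lambda)\le4\cdot1.21E(\Delta)\big(1.01+2\cdot1.21E(4.75)\big)\le5.3\,E(\Delta).$$
We have $E(4.75)<0.0338$, $E(8)<0.003015$ and $E(9.5)<0.0015$. Thus this sum is at most
$$0.18\ \ (\Delta=4.75),\qquad0.016\ \ (\Delta=8),\qquad0.008\ \ (\Delta=9.5).\tag{5}$$

*Step 3: interpolation, and proof of (a).* Given $\alpha=(\alpha_1,\dots,\alpha_S)\in(\mathbb C^3)^S$, set $\alpha_\lambda=\alpha_j$ for each lift $\lambda$ of $r_j$, and let
$$f(t)=\sum_{\lambda\in\Lambda}K_{\alpha_\lambda}(t-\lambda).$$
By (4), the series and its derivatives up to order two converge locally uniformly. The function $r\mapsto f(4Nr)$ is the periodization of an integrable function with spectrum in $[-N,N]^2$, so it belongs to $\mathcal P$.

The values and gradients of $f$ at the points $\lambda_j=4Nr_j$ form a vector $(I+H)\alpha$, where $(H\alpha)_j$ is the contribution of the terms $\lambda\ne\lambda_j$. By (4), the $(j,k)$ block of $H$ has $|\cdot|_*$-operator norm at most
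$$50\cdot2.1\sum_{\lambda\ne\lambda_j,\ \lambda\text{ a lift of }r_k}\mathcal E(\lambda_j-\lambda).$$
These bounds are symmetric in $j$ and $k$. By (5), their row sums, and hence their column sums, are at most $105\cdot0.008=0.84$. So $I+H$ is invertible, and its inverse has norm at most $1/0.16$ for both of the norms $\max_j|\alpha_j|_*$ and $\sum_j|\alpha_j|_*$.

Define $\phi_i(r)=f(4Nr)$ by solving for the $i$-th unit vector of data. For any $t$, at most one $\lambda$ has $|t-\lambda|_\infty<4.75$. So (4) and (5) give
$$\sup|f|\le C\max_j|\alpha_j|_*,\qquad\int_{\mathbb T^2}|f(4Nr)|\,dr\le CL^{-2}\sum_j|\alpha_j|_* .$$
The first bound shows that $|\sum_i\beta_i\phi_i|\le C$ whenever all $|\beta_i|\le1$, which means $\sum_i|\phi_i|\le C$. The second bound gives the rest of (a).

*Step 4: proof of (b).* Let $f$ have values $u_j$ and zero gradients at the $\lambda_j$, so that $f(4Nr)=\sum_ju_j\phi_j(r)$. Put $\mu=\max_j|\alpha_j|_*$. The equations $\alpha_j=(u_j,0,0)-(H\alpha)_j$ give $\mu\le\max(1+0.008\mu,\ 0.84\mu)$. Hence $\mu\le1.01$.

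Suppose first that $t$ is at Euclidean distance at least $1.5$ from $\Lambda$. At most one $\lambda$ has $|t-\lambda|_\infty<4.75$. By (2), with $s=|t-\lambda|\ge1.5$, its term is at most
$$\mu(1+\sqrt2\,s/50)e^{-0.12s^2}\le\mu\,e^{0.03s-0.12s^2}\le0.8\mu .$$
By (5), $|f(t)|\le1.01(0.8+0.18)<0.99$, as required.

Otherwise, translate so that $0\in\Lambda$ and $|t|\le1.5$, and let $u=f(0)$. Let $g$ be the sum of the terms with $\lambda\ne0$, and let $\ell$ be its Taylor polynomial of degree one at $0$. The interpolation conditions force the term with $\lambda=0$ to be $(u-\ell)K$. Thus
$$f=uK+(1-K)\ell+(g-\ell).$$
Since $0\le K(t)\le1$, it follows that at $t$
$$1-|f|\ge(1-K)(1-|\ell|)-|g-\ell| .$$
We estimate the three quantities on the right.

- By (2), $1-K(t)\ge1-e^{-0.12|t|^2}\ge0.1|t|^2$.
- By (4) and (5), $|\ell(t)|\le1.01\cdot0.008\,(1+2.1\cdot3)<0.1$.
- The disc of radius $1.5$ is at $\ell^\infty$ distance at least $8$ from $\Lambda\setminus\{0\}$. On it, the second partial derivatives of $g$ are therefore at most $1.01\cdot2.1^2\cdot0.016<0.08$ in modulus. Hence $|g(t)-\ell(t)|\le0.08|t|^2$.

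Together these give $1-|f(t)|\ge(0.09-0.08)|t|^2$, which proves (b). ∎

## 3. Random Gram matrices

For $L\times L$ matrices $V,V'$ put
$$\langle V,V'\rangle=L^{-1}\operatorname{tr}(V^*V')=\mathbb E\,(Vx)^*V'x .$$
Call a family $A=(A_1,\dots,A_n)$ of such matrices *admissible* if
$$\|A_i\|\le1\ \text{ for all }i,\qquad\text{and}\qquad\langle V,V\rangle\le|\beta|^2\ \text{ whenever }V=\sum_i\beta_iA_i,\ \beta\in\mathbb C^n .$$
If $A$ and $B$ are admissible, then so is $B^{(i)}=(B_1^*A_i,\dots,B_n^*A_i)$ for each $i$. Indeed, taking adjoints and multiplying by a contraction increase neither the operator norm nor the Hilbert–Schmidt norm.

Write $A[x]$ for the $L\times n$ matrix with columns $A_1x,\dots,A_nx$.

**Lemma 3.** *Let $p\ge\log(2n)$ be even, with $pn\le L$. For admissible $A,B$ and any $L\times L$ matrix $R$,*
$$\big\|A[x]^*B[x]-\mathbb E\,A[x]^*B[x]\big\|_p\le C\sqrt{pn/L},\tag{6}$$
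$$\big\|B[x]^*Rx-\mathbb E\,B[x]^*Rx\big\|_p\le C\|R\|\sqrt{(n+p)/L}.\tag{7}$$

**Proof.** Let $x'$ be an independent copy of $x$. Every real-bilinear matrix-valued map $\Phi$ satisfies
$$\|\Phi(x,x)-\mathbb E\Phi(x,x)\|_p\le\|\Phi(x,x)-\Phi(x',x')\|_p\le2\|\Phi(x,x')\|_p .\tag{8}$$
The first inequality is Jensen's. For the second, put $x_\pm=(x\pm x')/\sqrt2$. These are again independent copies of $x$, and $\Phi(x,x)-\Phi(x',x')=\Phi(x_+,x_-)+\Phi(x_-,x_+)$.

Let $M$ be the supremum of $\|A[x]\|_p$ over all admissible families of $n$ matrices. It is finite, because $\|A[x]\|\le\sqrt n\,|x|$.

Given $x$, the matrix $X=A[x]^*B[x']$ is a Gaussian series in $x'$. We have $\mathbb E|v^*x'|^2=|v|^2/L$ for every $v\in\mathbb C^L$. So for each unit vector $\beta\in\mathbb C^n$,
$$\mathbb E_{x'}|X^*\beta|^2=\frac1L\sum_j\big|B_j^*A[x]\beta\big|^2\le\frac nL\|A[x]\|^2,$$
$$\mathbb E_{x'}|X\beta|^2=\frac1L\sum_i\Big|\sum_j\bar\beta_jB_j^*A_ix\Big|^2\le\frac1L\sum_i\|B^{(i)}[x]\|^2 .$$
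All the families on the right are admissible. By the triangle inequality, the conditional variance parameter $\sigma^2$ of $X$ satisfies $\|\sigma^2\|_{p/2}\le2nM^2/L$. Applying (1) conditionally on $x$, and then (8), gives
$$\big\|A[x]^*B[x]-\mathbb E\,A[x]^*B[x]\big\|_p\le9M\sqrt{pn/L}.\tag{9}$$

Now take $B=A$. Admissibility gives $\|\mathbb E\,A[x]^*A[x]\|\le1$, so
$$\|A[x]\|_p^2\le\|A[x]^*A[x]\|_p\le1+9M .$$
Taking the supremum over $A$ yields $M^2\le1+9M$. Hence $M\le10$, and (9) becomes (6).

For (7), fix $x$. The map $x'\mapsto B[x]^*Rx'$ has norm at most $\|B[x]\|\|R\|$ and real rank $k\le2n$. It therefore depends only on the projection of $x'$ onto a $k$-dimensional subspace of $\mathbb R^L$. The length of that projection has $p$-th moment
$$L^{-p/2}\,k(k+2)\cdots(k+p-2)\le\big((2n+p)/L\big)^{p/2}.$$
Thus $\|B[x]^*Rx'\|_p\le10\|R\|\sqrt{(2n+p)/L}$, and (8) gives (7). ∎

## 4. Proof of Theorem 1

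Let $F$ be the unitary Fourier matrix, $F_{k\ell}=L^{-1/2}e(-k\ell/L)$. Define the unitary time-frequency shift
$$W(r)=\operatorname{diag}\big(e(m\nu)\big)_m\;F^*\operatorname{diag}\big(e(-k\tau)\big)_k\;F .$$
Expand $x$ in the Fourier basis, and use the identity $\sum_kD(k/L-s)e(km/L)=e(ms)$, valid for $|m|\le N$, once in each variable. This gives $Ga(r)=W(r)x$.

### Step 1: two admissible families

Let $U=(U_1,\dots,U_n)=JW$ be the list of the matrices $W(r_j)$ and their scaled derivatives. Let
$$Y_i=L^2\int_{\mathbb T^2}\phi_i(r)\,W(r)\,dr\qquad(i\le n).$$
The $(m,k)$ entry of $W(r)F^*$ is $L^{-1/2}e(mk/L)\,e(m\nu-k\tau)$. Hence
$$L^2\langle W(r),W(r')\rangle=\sum_{|k|,|m|\le N}e\big(k(\tau-\tau')+m(\nu-\nu')\big),\tag{10}$$
which is the reproducing kernel of $\mathcal P$. It follows that
$$\langle W(r),Y_i\rangle=\phi_i(r),\qquad\text{and, applying }J,\qquad\langle U_k,Y_i\rangle=\mathbf 1_{k=i}.\tag{11}$$

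We check that $Y/C$ and $U/C$ are admissible. Proposition 2(a) gives $\|Y_i\|\le C$. For $V=\sum_i\beta_iY_i$, it combines with (11) and Cauchy–Schwarz to give
$$\langle V,V\rangle=L^2\int\Big|\sum_i\beta_i\phi_i\Big|^2\le L^2\int\Big(\sum_i|\phi_i|\Big)\Big(\sum_i|\beta_i|^2|\phi_i|\Big)\le C|\beta|^2 .$$

A scaled derivative multiplies $W(r)$, on the left or the right, by a fixed matrix of norm $\pi/2$. So $\|U_i\|\le\pi/2$, and by the triangle inequality it suffices to consider $V=\sum_{j\le S}\beta_jW(r_j)$. Let $f$ equal $\beta_j$ on the square of side $1/L$ centred at $r_j$, and $0$ elsewhere. These squares are disjoint. Since $\sin(\pi s)/(\pi s)\ge2/\pi$ for $|s|\le1/2$, (10) and Bessel's inequality give
$$\langle V,V\rangle=L^{-2}\sum_{|k|,|m|\le N}\Big|\sum_j\beta_je(-k\tau_j-m\nu_j)\Big|^2\le\Big(\frac\pi2\Big)^4L^2\sum_{k,m}|\hat f(k,m)|^2\le\Big(\frac\pi2\Big)^4|\beta|^2 .$$

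### Step 2: the certificate

Let $p$ be the least even integer with $p\ge\log(50L^2/\delta)$, and put $\eta=\sqrt{pS/L}$. Then $\eta\le C\sqrt c$. So Lemma 3 applies once $c$ is small. We shall use Markov's inequality in the form $\mathbb P(\|X\|>3\|X\|_p)\le e^{-p}$.

By (11), the matrix $\Gamma=U[x]^*Y[x]$ has mean $I$. By (6), $\|\Gamma-I\|_p\le C\eta$. For small $c$, the event
$$\Omega=\{\|\Gamma-I\|\le1/2\}$$
therefore has probability at least $1-e^{-p}$. It depends only on $x$.

Let $\tilde u=(u_1,\dots,u_S,0,\dots,0)^T\in\mathbb C^n$. On $\Omega$ define
$$q=Y[x]\,\Gamma^{-1}\tilde u,\qquad Q(r)=(W(r)x)^*q,\qquad P=Q-\sum_{j\le S}u_j\phi_j .$$
Set $P=0$ off $\Omega$. On $\Omega$ we have $Q\in\mathcal P$ and $JQ=U[x]^*q=\tilde u$. Hence $Q(r_j)=u_j$ and $JP=0$.

### Step 3: the error is small

Fix $r$ and put
$$R=W(r)-\sum_{i\le n}\overline{\phi_i(r)}\,U_i,\qquad v=Y[x]^*Rx .$$
Proposition 2(a) gives $\|R\|\le C$. By (11), $\langle R,Y_i\rangle=0$ for every $i$, so $\mathbb Ev=0$. On $\Omega$, since $U[x]^*q=\tilde u$,
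$$P(r)=(Rx)^*q=v^*\Gamma^{-1}\tilde u .$$
Given $x$, this has the form $\sum_j\zeta_ju_j$ with $|\zeta|\le2|v|$. Its conditional $p$-norm is at most $C\sqrt p\,|v|$ by Khintchine's inequality, and at most $2\sqrt S\,|v|$ by Cauchy–Schwarz. Using (7), we get
$$\|P(r)\|_p\le C\sqrt{\min(p,S)}\,\sqrt{(S+p)/L}\le C\eta .$$

Apply Markov's inequality at each point of the grid of spacing $1/(13N)$ in $\mathbb T^2$. With probability at least $1-(169N^2+1)e^{-p}\ge1-\delta$, the event $\Omega$ holds and $|P|\le C\eta$ on the grid. We work on this event from now on.

Every point is within $1/(26N)$ of a grid point in each coordinate. Bernstein's inequality therefore gives
$$\sup|P|\le C\eta+\tfrac{4\pi}{26}\sup|P| .$$
For small $c$, it follows that $\sup|P|\le1/400$.

By Bernstein's inequality again, the second partial derivatives of $P$ are bounded by $(2\pi N)^2/400$. Since $JP=0$, Taylor's formula at the nearest $r_j$ gives $|P(r)|\le(2\pi N\,d(r))^2/400$. Combining the two bounds on $P$ gives $|P|\le3w/400$. By Proposition 2(b),
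$$|Q(r)|\le1-\frac{w(r)}{400}<1\qquad\text{for }r\notin\{r_1,\dots,r_S\}.\tag{12}$$

### Step 4: uniqueness

Suppose that $G\tilde z=Gz$ and $\|\tilde z\|_{\mathcal A}\le\|z\|_{\mathcal A}$. The set $\{\omega a(r):|\omega|=1,\ r\in\mathbb T^2\}$ is compact, and so is its convex hull. Hence the infimum defining $\|\tilde z\|_{\mathcal A}$ is attained by a finite sum $\tilde z=\sum_k\beta_ka(s_k)$ with all $\beta_k\ne0$. Then
$$\sum_j|b_j|=(Gz)^*q=(G\tilde z)^*q=\sum_k\bar\beta_kQ(s_k)\le\sum_k|\beta_k|\,|Q(s_k)|\le\sum_k|\beta_k|\le\|z\|_{\mathcal A}\le\sum_j|b_j| .$$
Equality holds throughout. By (12), every $s_k$ is one of the $r_j$.

Finally, $\Gamma=U[x]^*Y[x]$ is invertible, so the columns of $U[x]$ are linearly independent. They include the vectors $W(r_j)x=Ga(r_j)$. Thus $G\tilde z=Gz$ forces the coefficients of $\tilde z$ and $z$ to agree, and $\tilde z=z$. ∎

**Remark.** Step 4 shows that the optimal decomposition into atoms is itself unique. Restricting the $s_k$ to a grid containing the $r_j$ therefore also proves the fine-grid $\ell^1$ theorem [1, Thm. 2], again with one logarithm.
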